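\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \E {\mathcal E}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}
\title[Frequent stability implies almost automorphy]{A short proof that frequent stability implies almost automorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Xu and Hu that frequent stability and almost automorphy coincide for minimal systems. The argument extends to actions of countable amenable groups.
\end{abstract}

\maketitle

\section{Introduction}

By a topological dynamical system (t.d.s.) $(X,T)$ we mean a continuous self-map $T$, not necessarily invertible, of a compact metric space $(X,d)$. The minimal equicontinuous systems are the minimal rotations of compact abelian groups \cite{HV}. Weaker forms of equicontinuity, such as mean equicontinuity \cite{LTY}, can often be recognized from the fibres over the maximal equicontinuous factor.

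One such form is frequent stability, due to Garc\'ia-Ramos, J\"ager and Ye \cite{GJY} (the definition is recalled in Section \ref{s-3}). They showed that it characterizes almost automorphy among minimal mean equicontinuous systems, and asked whether mean equicontinuity is needed. Xu and Hu \cite{XH} proved that it is not.

\begin{thm}[Xu and Hu]\label{thm-A}
For a minimal t.d.s., frequent stability is equivalent to almost automorphy.
\end{thm}

The proof in \cite{XH} rests on the description of sensitive sets by Huang, Lu and Ye \cite{HLY}, the ergodic decomposition, the pointwise ergodic theorem of Lindenstrauss \cite{L}, and the semi-openness of minimal maps. Haupt \cite{H} used the same method to obtain a multivariate version for abelian groups.

The proof given here needs none of these four tools. As in \cite{XH}, we average the images of a ball to get an invariant measure on the space of closed sets. We then observe that \emph{two points in the same fibre belong to the same closed sets, up to a null family}. Hence, if a point lies in a small set with positive probability, its fibre is small. The observation comes from McMahon's construction of invariant pseudometrics \cite{M} (see also \cite[Chapter 9]{A}, and \cite{D} for semiflows), applied to the membership relation $x\in E$. We prove it in full. A related saturation property of closed sets was obtained by Liu, Xu and Zhang \cite[Section 3]{LXZ} under the local Bronstein condition, and invariant measures on hyperspaces are studied in general by Kra and Schmieding \cite{KS}.

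Section \ref{s-2} fixes notation and lists the standard facts we use. Section \ref{s-3} proves Theorem \ref{thm-A} in the stronger Banach density form of \cite{XH}. It ends with the case of countable amenable groups, which \cite{XH} left open.

\section{Preliminaries}\label{s-2}
We write $\Z_+=\{0,1,2,\dots\}$ and $\N=\{1,2,\dots\}$. The open ball of radius $\delta$ about $x$ is $B_\delta(x)$.

\subsection{Densities}
For $A\subset\Z_+$ put
$$\underline{BD}(A)=\liminf_{|I|\to\infty}\frac{|A\cap I|}{|I|},\qquad
\overline{BD}(A)=\limsup_{|I|\to\infty}\frac{|A\cap I|}{|I|},$$
where $I$ runs over the finite intervals of $\Z_+$. The upper density $\overline D(A)$ is the upper limit along the intervals $[0,N-1]$ only. Thus
\begin{equation}\label{eq-dens}
\underline{BD}(A)\le\overline D(A)\le\overline{BD}(A).
\end{equation}

\subsection{Minimal systems}
A t.d.s. $(X,T)$ is minimal if all forward orbits are dense. In this case $T$ is onto, and by compactness every nonempty open set $U$ admits an $N\in\N$ with
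\begin{equation}\label{eq-cover}
X=\bigcup_{j=0}^{N-1}T^{-j}U.
\end{equation}
Let $\pi:(X,T)\to(X_{eq},T_{eq})$ be the map onto the maximal equicontinuous factor \cite{EG}, and let $F(x)=\pi^{-1}(\pi x)$ be the fibre through $x$. Maximality means that every factor map onto an equicontinuous system is constant on each $F(x)$. For minimal $(X,T)$ the map $T_{eq}$ is a group rotation, so it is a bijective isometry for a compatible metric, which we fix. The map $\pi$ is almost $1$-$1$ if $\{x\in X:F(x)=\{x\}\}$ is residual.

\subsection{The hyperspace and its measures}
The nonempty closed subsets of $X$, with the Hausdorff metric, form a compact metric space $2^X$. The induced map $E\mapsto TE$ is continuous and is again denoted by $T$. The functions $E\mapsto\diam E$ and $E\mapsto d(x,E)$ are continuous. In particular,
$$[x]=\{E\in 2^X:x\in E\}$$
is a closed subset of $2^X$ for each $x\in X$.

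Let $K\in2^X$ and let $I_i\subset\Z_+$ be intervals with $|I_i|\to\infty$. By the Krylov--Bogolyubov argument, a subsequence of the measures
\begin{equation}\label{eq-emp}
\nu_i=\frac1{|I_i|}\sum_{n\in I_i}\delta_{T^nK}
\end{equation}
converges weakly$^*$ to a $T$-invariant Borel probability measure $\nu$ on $2^X$. By the portmanteau theorem,
\begin{equation}\label{eq-port}
\nu(\mathcal C)\ge\liminf_{i\to\infty}\nu_i(\mathcal C)\quad\text{for every closed }\mathcal C\subset 2^X.
\end{equation}

\section{Proof of Theorem \ref{thm-A}}\label{s-3}
For $U\subset X$ and $\epsilon>0$ let
$$S(U,\epsilon)=\{n\in\Z_+:\diam(T^nU)>\epsilon\}.$$
A t.d.s. is \emph{frequently stable} if for all $x\in X$ and $\epsilon>0$ some $\delta>0$ satisfies $\overline D(S(B_\delta(x),\epsilon))<1$. A minimal t.d.s. is \emph{almost automorphic} if $\pi$ is almost $1$-$1$. We prove the following statement.

\begin{thm}\label{thm-B}
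For a minimal t.d.s. $(X,T)$, these conditions are equivalent:
\begin{itemize}
\item[(1)] $(X,T)$ is almost automorphic;
\item[(2)] for each $\epsilon>0$ there is $\delta>0$ with $\overline{BD}(S(B_\delta(x),\epsilon))<1$ for all $x\in X$;
\item[(3)] for each $\epsilon>0$ there is a nonempty open set $U$ with $\underline{BD}(S(U,\epsilon))<1$.
\end{itemize}
\end{thm}

By \eqref{eq-dens}, frequent stability follows from (2) and implies (3), so Theorem \ref{thm-A} is a consequence. The two density conditions in \cite[Theorem 3.1]{XH} also lie between (2) and (3), so that theorem follows as well.

We need two lemmas, in both of which $(X,T)$ is minimal. The first is the observation from the introduction.

\begin{lem}\label{l-1}
Let $\nu$ be a $T$-invariant Borel probability measure on $2^X$. If $y\in F(x)$, then $\nu([x]\setminus[y])=0$.
\end{lem}
\begin{proof}
For $x,y\in X$ put $\rho(x,y)=\nu([x]\setminus[y])$. Clearly $\rho$ satisfies the triangle inequality. Every $E\in[x]\setminus[y]$ has $0<d(y,E)\le d(x,y)$, and the sets $\{E:0<d(y,E)\le r\}$ decrease to $\emptyset$ as $r\downarrow0$. Therefore, for each $y$,
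\begin{equation}\label{eq-cont}
\rho(x,y)\to0\quad\text{as }x\to y.
\end{equation}

Since $[x]\subset T^{-1}[Tx]$, we have $\nu([x])\le\nu([Tx])$. Given $x$ and $y$, choose $n_i$ with $T^{n_i}x\to y$. Then
$$\nu([x])\le\nu([T^{n_i}x])\le\nu([y])+\rho(T^{n_i}x,y)\longrightarrow\nu([y]).$$
So all the sets $[x]$ have the same measure. It follows that $\rho$ is symmetric, and hence a pseudometric. It also follows that the inclusion $[x]\subset T^{-1}[Tx]$ is an equality modulo $\nu$, which gives $\rho(Tx,Ty)=\rho(x,y)$.

Identify points at $\rho$-distance zero. By \eqref{eq-cont} the resulting metric space is a continuous image of $X$, and $T$ induces an isometry on it. It is thus an equicontinuous factor, so $\rho(x,y)=0$ whenever $y\in F(x)$.
\end{proof}

The second lemma is well known (see \cite[Section 3]{GJY}) and is used without proof in \cite{XH}.

\begin{lem}\label{l-2}
If $\inf_{x\in X}\diam F(x)=0$, then $\pi$ is almost $1$-$1$.
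\end{lem}
\begin{proof}
It suffices to show that each set $O_\epsilon=\{x:\diam F(x)<\epsilon\}$ is open and dense. It is open because its complement is a projection of the compact set $\{(x,y,y'):\pi x=\pi y=\pi y',\ d(y,y')\ge\epsilon\}$.

Since $T$ is onto and $T_{eq}$ is injective, $F(Tx)=TF(x)$. Given a nonempty open set $U$, take $N$ as in \eqref{eq-cover}. If $\diam F(x)$ is small enough, then $x,Tx,\dots,T^{N-1}x\in O_\epsilon$ by uniform continuity. One of these points lies in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
(2)$\Rightarrow$(3) holds by \eqref{eq-dens}.

(1)$\Rightarrow$(2). This is the argument of \cite{GJY}, with minimality in place of unique ergodicity. Take $x_0$ with $F(x_0)=\{x_0\}$. By compactness there is $\eta>0$ with $\pi^{-1}B_{2\eta}(\pi x_0)\subset B_{\epsilon/2}(x_0)$. Choose $\delta>0$ such that $\pi B_\delta(x)\subset B_\eta(\pi x)$ for all $x$, and put $V=\pi^{-1}B_\eta(\pi x_0)$. As $T_{eq}$ is an isometry, $T^nx\in V$ implies $T^nB_\delta(x)\subset B_{\epsilon/2}(x_0)$, and so $n\notin S(B_\delta(x),\epsilon)$. By \eqref{eq-cover} for $V$, there is $N$ such that any $N$ consecutive times include such an $n$. Hence $\overline{BD}(S(B_\delta(x),\epsilon))\le1-1/N$.

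(3)$\Rightarrow$(1). Fix $\epsilon>0$ and let $U$ be given by (3). By Lemma \ref{l-2}, it is enough to find a fibre of diameter at most $\epsilon$. Put
$$K=\overline U,\qquad \E=\{E\in2^X:\diam E\le\epsilon\}.$$
Then $T^nK\in\E$ for all $n\notin S(U,\epsilon)$. By (3) we can therefore choose intervals $I_i$ with $|I_i|\to\infty$ for which the measures \eqref{eq-emp} satisfy $\liminf_i\nu_i(\E)>0$. Let $\nu$ be a limit point of these measures. It is invariant, and $\nu(\E)>0$ by \eqref{eq-port}.

Take $N$ as in \eqref{eq-cover} and fix any $z\in X$. For each $n$, write $z=T^nw$ and choose $j<N$ with $T^jw\in U$; then $T^jz\in T^nK$. (This covering remark appears in \cite{XH}.) Thus the closed set $\bigcup_{j<N}[T^jz]$ contains every $T^nK$, and has full $\nu$-measure by \eqref{eq-port}. Consequently one of the points $x=T^jz$ satisfies
\begin{equation}\label{eq-pos}
\nu([x]\cap\E)>0.
\end{equation}
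Let $y,y'\in F(x)$. By Lemma \ref{l-1}, almost every $E\in[x]\cap\E$ contains both $y$ and $y'$. By \eqref{eq-pos} there is such an $E$, so $d(y,y')\le\epsilon$. Hence $\diam F(x)\le\epsilon$.
\end{proof}

\begin{rem}
Theorem \ref{thm-B} also holds for a minimal action of a countable discrete amenable group $G$ by homeomorphisms of $X$. Here $S(U,\epsilon)=\{g\in G:\diam(gU)>\epsilon\}$, while $\overline{BD}$ and $\underline{BD}$ are the supremum of the upper densities and the infimum of the lower densities along left F{\o}lner sequences $(\Phi_i)$. So frequent stability along any one F{\o}lner sequence is equivalent to almost automorphy. We list the changes in the proof.

The factor $X_{eq}$ carries a compatible invariant metric, and \eqref{eq-cover} becomes $X=\bigcup_{h\in H}h^{-1}U$ with $H\subset G$ finite. Since $g[x]=[gx]$ and $gF(x)=F(gx)$, both lemmas keep their proofs, with elements of $G$ in place of powers of $T$.

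In (1)$\Rightarrow$(2), take $H$ for the set $V$ and let $A=\{g:gx\in V\}$. As before, $A$ is disjoint from $S(B_\delta(x),\epsilon)$. Every $g\in G$ has $hg\in A$ for some $h\in H$, so
$$|\Phi_i|\le\sum_{h\in H}|h\Phi_i\cap A|\le|H|\,|\Phi_i\cap A|+o(|\Phi_i|).$$
This gives $\overline{BD}(S(B_\delta(x),\epsilon))\le1-1/|H|$.

In (3)$\Rightarrow$(1), averaging $\delta_{gK}$ along a suitable F{\o}lner sequence again gives an invariant $\nu$ with $\nu(\E)>0$. Only the derivation of \eqref{eq-pos} used commutativity, and we replace it as follows. Let $\mu$ be an invariant Borel probability measure on $X$. Then $\mu(K)>0$ by minimality. The function $E\mapsto\mu(E)$ is upper semicontinuous on $2^X$ by outer regularity. So $\{E:\mu(E)\ge\mu(K)\}$ is closed and contains every $gK$, and therefore has full $\nu$-measure. Fubini's theorem, applied to the closed set $\{(x,E):x\in E\in\E\}$, yields
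$$\int_X\nu([x]\cap\E)\,d\mu(x)=\int_{\E}\mu(E)\,d\nu(E)\ge\mu(K)\,\nu(\E)>0.$$
Thus \eqref{eq-pos} holds for some $x$, and the proof ends as before.
\end{rem}

\end{document}
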